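# Sound and Complete Conformance Checking for QADL Architectures with Opaque Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum software architectures are drawn up before their components are implemented and before their register sizes are known. The Quantum Architecture Description Language (QADL) was proposed for this stage, but its prototype checks only the syntax of concrete circuits. We extend QADL with opaque components and give a procedure that decides whether two architectures agree for every implementation and every register width. Components may be arbitrary unitaries, oracles or channels. They may be called repeatedly, and unitary ones may be inverted. Connectors act qubit by qubit and may allocate, measure and discard registers. For Clifford connectors, we prove that (i) conformance to a reversible specification is decidable in polynomial time, (ii) so is equivalence when each component is called a bounded number of times, and (iii) the unrestricted problem is polynomial-time equivalent to binary Code Equivalence. At any fixed width, by contrast, equivalence is coNP-hard even without repeated calls. The results strictly extend the class handled by a recent polynomial-time checker for unitary circuits with single-use, single-qubit unknown gates.

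## I. Introduction

An architecture description language presents a system as components joined by connectors. In quantum software, typical components are oracles and state-preparation routines. Typical connectors teleport, encode or share a register. Waseem et al. [1] introduced QADL with a graphical editor, a parser and execution through Qiskit. They left semantic checking as future work.

**Problem Statement**: Syntactic checks say little about behaviour. For example, the Grover script in [1] parses and runs, yet returns a uniformly random string. Its marking step only permutes basis states, so it fixes the uniform superposition, and its last Hadamard layer then acts on a basis state. A semantic check at the architectural level must also work without the code of the components. We therefore ask whether a deployment behaves like its specification *whatever the components do and however wide the registers are*.

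**Motivation**: The closest polynomial-time checkers do not answer this question. Sakamoto et al. [2] handle unitary Clifford circuits with unknown single-qubit gates, each occurring once. Kliuchnikov et al. [3] admit measurements, but their unknowns are single-qubit rotations in a given one-to-one correspondence. Grover's search with a remote oracle falls outside both settings. It has multi-qubit unknowns, repeated calls, inverse calls and measurement-based connectors.

**Contribution**: We define an extension of QADL with all four features. We show that one cancellation rule, followed by a comparison up to renaming, is sound and complete, and we bound the width at which any mismatch appears (Theorem 1). For Clifford connectors we obtain two polynomial-time checkers and the exact complexity of the general problem (Theorem 2). We also show that the problem of [2] is a special case, and that fixing the width makes checking hard in general (Theorem 3).

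## II. Overview

The method has three layers: (1) *Specification*, (2) *Composition and Reduction*, and (3) *Conformance Checking*. We describe them and state the results here. The proofs follow the use cases in Section III. Logarithms are binary, a bar denotes entrywise conjugation, and $[\cdot]$ is the indicator of a condition.

### A. Specification

Every register has $w\ge1$ qubits, where the *width* $w$ is left open. The $j$-th qubits of all registers form *lane* $j$. An *architecture* has input registers, output registers and a finite sequence of statements.

- **Connectors**: `new` allocates a register in the zero state, and `drop` traces one out. `measure` measures a register in the computational basis and leaves the outcome in it. `gate` applies one fixed unitary in every lane of the named registers. Feed-forward is a gate controlled by a measured register.
- **Components**: `component U(c,t)` declares $c$ read-only and $t$ read-write ports, with $c+t\ge1$. An *implementation* at width $w$ is any family of unitaries $U_x$ on $tw$ qubits, indexed by $x\in\{0,1\}^{cw}$.
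- **Calls**: `call` applies $\sum_x|x\rangle\langle x|\otimes U_x$ to $c+t$ distinct registers, and `uncall` applies its inverse. Both count as calls. All calls to a component use the same implementation.

Implementations may entangle the lanes and need not be Clifford. The case $c=0$ gives an arbitrary unitary, and $t=0$ gives a phase oracle. By Stinespring dilation, an arbitrary channel is a call with fresh registers followed by `drop`.

Write $U$ for an implementation of all components, and $\mathcal S_w(A,U)$ for the superoperator of architecture $A$. For architectures with the same interface, $A\equiv_wB$ means that $\mathcal S_w(A,U)=\mathcal S_w(B,U)$ for all $U$. We write $A\equiv B$ if this holds for every $w$.

An architecture is *Clifford* if its gates are built from Hadamard, $S$ and CNOT. It is *reversible* if it uses only `gate`, `call` and `uncall`. Throughout, each architecture has at most $k$ calls in total and at most $b$ calls to any one component, where $k,b\ge1$.

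### B. Composition and Reduction

A unitary $V$ has superoperator $V\otimes\bar V$. Each call therefore uses an entry of $U$ once and an entry of $\bar U$ once. We call these uses its *positive* and *negative slots*.

- **Connector Tensors**: A connector tensor $T$ is a complex function of binary variables. Its *external* variables index the entries of a width-one superoperator. Each slot $s$ adds an address $x_s\in\{0,1\}^c$, a row $y_s\in\{0,1\}^t$ and a column $z_s\in\{0,1\}^t$. The *kind* of a slot is its component together with its sign.
- **Evaluation**: Let $M$ and $N$ assign an arbitrary $2^{tw}\times2^{tw}$ matrix to each component and width-$w$ address. Take $T^{\otimes w}$ and group the $w$ copies of each variable. Multiply by $M_{x_s}(y_s,z_s)$ at each positive slot and by $N_{x_s}(y_s,z_s)$ at each negative slot. Summing over the slot variables gives a matrix $T_w(M,N)$.
- **Composition**: We say that $T$ *represents* $A$ if $T_w(U,\bar U)=\mathcal S_w(A,U)$ for all $w$ and $U$. To obtain such a tensor, multiply the width-one superoperators of the statements and leave the slots open. This works at every width because connectors act identically and independently in all lanes. For `uncall`, use $U_x^\dagger(y,z)=\bar U_x(z,y)$.
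- **Cancellation**: Let $p$ be a positive and $q$ a negative slot of the same component, possibly from different calls. They are *row-linked* if
$$T=[x_p=x_q]\,[y_p=y_q]\,R$$
for some $R$ independent of $y_p,y_q$. *Column-linked* is defined with $z$ in place of $y$. To cancel a linked pair, set $(x_p,y_p,z_p)=(x_q,y_q,z_q)$, sum over this triple, and divide by $2^t$.

Cancelling in any order until no linked pair remains gives a *reduced tensor* of $A$.

### C. Conformance Checking

Two tensors *match* if a kind-preserving bijection between their slots makes them equal.

**Theorem 1 (completeness and cutoff).** *Let $T,T'$ be reduced tensors of architectures $A,B$ with arbitrary gates. Then $A\equiv B$ if and only if $T$ and $T'$ match. If $A,B$ are Clifford and the tensors do not match, then $A\not\equiv_wB$ for every*
$$w\ \ge\ \lceil5\log k\rceil+\lceil4k\log b\rceil+5 .$$

In particular, a component influences $A$ exactly when one of its slots survives reduction. To see this, compare $A$ with the architecture in which the calls to that component are deleted.

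*Code Equivalence* asks whether two binary linear codes, given by generator matrices, differ by a permutation of coordinates. Graph Isomorphism reduces to it [4].

**Theorem 2 (complexity).** *For Clifford architectures, deciding $A\equiv B$ is*

*(a) in deterministic polynomial time if $B$ is reversible, with no further restriction on $A$ or on the calls;*

*(b) in deterministic polynomial time for every fixed $b$;*

*(c) in general, equivalent to Code Equivalence under polynomial-time many-one reductions.*

**Theorem 3 (fixed width).**

*(a) Let $A,B$ be reversible and free of `uncall`, and let each call every declared component exactly once. Then $A\equiv_1B$ if and only if $A\equiv B$.*

*(b) For every fixed $w$, deciding $A\equiv_wB$ is coNP-hard for Clifford architectures with $b=1$. For infinitely many $k$, some such pair is inequivalent but agrees at every width up to $\frac14\log k$.*

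Part (a) shows that our checker decides the problem of [2]. Part (b) shows that the $O(\log k)$ cutoff for $b=1$ is optimal up to a constant factor.

## III. Use Cases and Formal Validation

We work through the two algorithms considered in [1] by hand, and then prove the theorems.

### A. Quantum Teleportation

*1) Mathematical Form:* Suppose that the travelling half of the Bell pair passes through an unknown link $U$. At width one, the four measurement outcomes give the Kraus operators $\frac12\sigma U\sigma$ for $\sigma\in\{I,X,Y,Z\}$, as in [5]. Expanding in the Pauli basis gives
$$T_1(M,N)=\frac14\sum_\sigma\sigma M\sigma\otimes\bar\sigma N\bar\sigma=\frac14\sum_\sigma\operatorname{tr}(\sigma M)\operatorname{tr}(\bar\sigma N)\,\sigma\otimes\bar\sigma .\tag{1}$$

*2) QADL Description and Check:*

```
@startqadl
component Link(0,1)
Architecture Teleport (in src; out dst) {
    new aux, dst
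    gate Hadamard aux
    gate CNOT aux dst
    call Link(dst)
    gate CNOT src aux
    gate Hadamard src
    measure src, aux
    gate CNOT aux dst
    gate CZ src dst
    drop src, aux
}
@endqadl
```

Replacing `call` by `uncall` substitutes $(N^{\mathsf T},M^{\mathsf T})$ for $(M,N)$. Since $\sigma^{\mathsf T}=\bar\sigma$, this leaves (1) unchanged, so the two tensors match. The two architectures therefore agree at every width, including for links that entangle the lanes. The matching pairs the ket side of one call with the bra side of the other, which is why the checker compares individual slots.

### B. Grover's Search Algorithm

*1) Mathematical Form:* One round applies $WDW^\dagger O$. The preparation $W$ is a $(0,1)$ component. The oracle $O$ and the reflection $D$ about zero are $(1,0)$ components. A sequence of $n$ rounds is a reversible specification with $4n$ calls.

*2) QADL Description and Check:* A deployment can keep the oracle on a server by replacing each call on the register `r` with the following connector [6].

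```
new near, far
gate Hadamard near
gate CNOT near far
gate CNOT r near
measure near
gate CNOT near far
call Oracle(far)
gate Hadamard far
measure far
gate CZ far r
drop near, far
```

Let $v,v'$ be the ket and bra values of `r`, which the fragment preserves. After the first correction, `far` holds the same values. Summing over the final measurement outcome $e$ gives the tensor
$$[x_p=v][x_q=v']\cdot\frac12\sum_{e\in\{0,1\}}(-1)^{e(v+v')}(-1)^{e(v+v')} .$$
The first sign comes from the Hadamard gate and the second from CZ. They cancel, leaving the tensor of a local call.

If the CZ is omitted, the last factor becomes $[v=v']$. The two slots are then linked and cancel, so the checker finds that the oracle has no influence at all. By Theorem 2(a), any Clifford deployment of the $n$ rounds can be checked in time polynomial in the length of the scripts. It need not have been obtained by local replacements.

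### C. Validation of Soundness and Completeness

A function is *affine* if it has the form $\lambda\,[v\in K]\,i^{g(v)}$. Here $K$ is an affine subspace over $\mathbb F_2$, and $g$ is a quadratic polynomial modulo 4 whose cross terms have even coefficients. We use two standard facts.

- **(F1)** Affine functions are closed under products, identification of variables and summation over variables. The resulting $(\lambda,K,g)$ is computable in polynomial time [7], [8].
- **(F2)** Nonzero affine functions are the nonzero multiples of stabilizer states [9]. In a stabilizer state, the projector onto a joint eigenspace of commuting Pauli observables has expectation $1$ or at most $1/2$. In particular, non-proportional stabilizer states have overlap at most $2^{-1/2}$ [10].

Every statement of a Clifford architecture has an affine tensor, since a call contributes only equalities between variables. Hence its composed and reduced tensors are affine.

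For slots $p,q$ as above, let $\Delta$ be the projector onto $x_p=x_q$. Let $\Phi$ project their rows onto $2^{-t/2}\sum_y|y,y\rangle$. The pair is row-linked exactly when $\Delta\Phi T=T$, and likewise for columns.

**Lemma 1.** *If $T$ represents $A$, so does the result of a cancellation.*

*Proof.* For a row-linked pair, $T^{\otimes w}$ has the same factorization with $R^{\otimes w}$. Suppressing the other variables, the pair contributes
$$\sum_{x,y,z,z'}R^{\otimes w}(x,z,z')\,U_x(y,z)\bar U_x(y,z')=\sum_{x,z}R^{\otimes w}(x,z,z),$$
because $U_x^\dagger U_x=I$. The right side is the $w$-th tensor power of the cancelled tensor. For columns, use $U_xU_x^\dagger=I$. ∎

Completeness requires showing that unitarity causes no other coincidences. The next lemma isolates the terms of highest degree. The one after it is used to show that these terms survive when $T$ is reduced. Call $(M,N)$ *null* if $M_x^{\mathsf T}N_x=0$ and $M_xN_x^{\mathsf T}=0$ for every component and address.

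**Lemma 2.** *Let $T,T'$ have $n\ge n'$ slots, and suppose that $T_w(U,\bar U)=T'_w(U,\bar U)$ for all implementations at width $w$. For every null pair, $T_w(M,N)$ equals $T'_w(M,N)$ if $n=n'$, and equals $0$ if $n>n'$.*

*Proof.* Evaluate $T_w-T'_w$ at $(e^H,e^{-H^{\mathsf T}})$, where $H$ is a family of matrices. The result is an entire function of $H$. It vanishes on the skew-Hermitian families, which are a real form of the space of all families. It therefore vanishes identically. Every invertible matrix is an exponential, so
$$T_w(W,W^{-\mathsf T})=T'_w(W,W^{-\mathsf T})\tag{2}$$
for every family $W$ of invertible matrices.

Write $M_x=E_1\operatorname{diag}(I,0)E_2$ with $E_1,E_2$ invertible. The null conditions force $N_x^{\mathsf T}=E_2^{-1}\operatorname{diag}(0,D)E_1^{-1}$ for some $D$. Obtain $D_\varepsilon$ by replacing the zero singular values of $D$ with $\varepsilon>0$, and put
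$$W_x=E_1\operatorname{diag}(\varepsilon^{-1}I,\ \varepsilon D_\varepsilon^{-1})E_2 .$$
Since $\|D_\varepsilon^{-1}\|=O(1/\varepsilon)$, we have $\varepsilon W_x\to M_x$ and $\varepsilon W_x^{-\mathsf T}\to N_x$ as $\varepsilon\to0$. The maps $T_w,T'_w$ are homogeneous of degrees $n,n'$. Multiply (2) by $\varepsilon^n$ and take the limit. ∎

**Lemma 3.** *Let $T$ be a reduced tensor of an architecture. There are a width $w_0$ and orthogonal projectors $P_x,Q_x$, for each component and width-$w_0$ address, with the following property. Let $\Pi$ act on each positive and each negative slot, respectively, as*
$$\sum_x|x\rangle\langle x|\otimes P_x\otimes Q_x\qquad\text{and}\qquad\sum_x|x\rangle\langle x|\otimes(I-\bar P_x)\otimes(I-\bar Q_x).$$
*Then $\Pi T^{\otimes w_0}\ne0$. If $T$ is affine, $w_0=\lceil5\log k\rceil+3$ suffices.*

*Proof.* The tensor $T$ evaluates to a channel, so it is nonzero. Normalize it and regard it as a state.

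For each component, draw $\sigma$ uniformly from $\{I,X,Y,Z\}^{\otimes t}$. Measure all addresses in the computational basis. Measure $\sigma$ separately on the row and on the column of each positive slot. Measure $\bar\sigma$ in the same way on each negative slot. The *row label* of a slot is its address together with its row outcome. Column labels are defined likewise.

The average of $\sigma\otimes\bar\sigma$ is $\Phi$. Hence opposite slots of one component receive the same row label with probability
$$\frac{\langle\Delta\rangle+\langle\Delta\Phi\rangle}{2}\le\frac{1+\langle\Delta\Phi\rangle}{2}.$$
This is less than $1$ because the pair is not linked. For affine $T$ it is at most $3/4$, by (F2). The same bounds hold for columns.

Repeat this independently on $w_0$ copies of $T$. There are at most $2k^2$ choices of a pair and of row or column. For large $w_0$, a union bound gives observables and an outcome of positive probability with the following property: no positive slot shares its sequence of row labels, or of column labels, with a negative slot of the same component. In the affine case we need $2k^2(3/4)^{w_0}<1$. The stated $w_0$ achieves this, since $(4/3)^5>4$ and $(4/3)^3>2$.

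Fix these observables and this outcome. For each component, let $P_x$ be the sum of the distinct joint eigenprojectors observed on rows of its positive slots with address $x$. Define $Q_x$ from the columns. The projector observed on the row of a negative slot with address $x$ is then orthogonal to $\bar P_x$, and similarly for columns. Thus $\Pi$ dominates the projector of an outcome of positive probability. ∎

**Proof of Theorem 1.** Matching tensors have equal evaluations, so Lemma 1 gives soundness.

For the converse, assume by symmetry that $T$ has at least as many slots as $T'$. Take $w_0$ and the projectors from Lemma 3. Suppose that $A\equiv_wB$ at $w=w_0+m$, with $m$ to be chosen.

*Step 1: removing unitarity.* Extend $P_x,Q_x$ by the identity on the last $m$ lanes, letting them depend only on the first $w_0$ lanes of $x$. For arbitrary $M,N$, set
$$\tilde M_x=P_x^{\mathsf T}M_xQ_x,\qquad\tilde N_x=(I-P_x)N_x(I-Q_x^{\mathsf T}).$$
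This pair is null, because $P_x(I-P_x)=Q_x(I-Q_x)=0$. Put
$$f(M,N)=T_w(\tilde M,\tilde N),\qquad f'(M,N)=T'_w(\tilde M,\tilde N).$$
Then $f$ is the contraction of $\Pi T^{\otimes w_0}\otimes T^{\otimes m}$ with $(M,N)$, and similarly for $f'$. By Lemma 2, $f=f'$ if the total numbers of slots agree, and $f=0$ otherwise.

*Step 2: symmetrizing.* Both polynomials are homogeneous in the matrices of each kind, with degree equal to the number of slots of that kind. If any of these numbers differs between $T$ and $T'$, then $f=0$, and we put $\delta=0$. Otherwise we identify the two sets of slots and put $\delta=1$.

Let $G$ be the group of kind-preserving permutations of the slots of $T$. It commutes with $\Pi$, and $|G|\le b^{2k}$. A multihomogeneous polynomial determines its symmetrized coefficient tensor, so
$$\sum_{\pi\in G}\Pi(\pi T)^{\otimes w_0}\otimes(\pi T)^{\otimes m}=\delta\sum_{\pi\in G}\Pi(\pi T')^{\otimes w_0}\otimes(\pi T')^{\otimes m},\tag{3}$$
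where the right side is read as zero when $\delta=0$.

*Step 3: comparing coefficients.* Let $v_1,\dots,v_j$ be the distinct tensors $\pi T,\pi T'$ occurring in (3), so that $j\le2|G|$. Each evaluates at width one to a trace-preserving map. Hence they are nonzero and no two are proportional. Let $\gamma<1$ bound their normalized overlaps.

If $(j-1)\gamma^m<1$, the normalized Gram matrix of $v_1^{\otimes m},\dots,v_j^{\otimes m}$ is strictly diagonally dominant. These powers are then linearly independent. Comparing the coefficients of $T^{\otimes m}$ in (3) gives
$$\#\{\pi:\pi T=T\}\;\Pi T^{\otimes w_0}=\delta\;\#\{\pi:\pi T'=T\}\;\Pi T^{\otimes w_0}.$$
The left side is nonzero by Lemma 3. So $\delta=1$ and $\pi T'=T$ for some $\pi$.

In the Clifford case, (F2) allows $\gamma=2^{-1/2}$. Every $m\ge4k\log b+2$ then works, and adding $w_0$ gives the stated cutoff. ∎

### D. Validation of the Complexity Bounds

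**Proof of Theorem 2.** Reduction takes at most $k$ cancellations. Each is found with at most $2k^2$ tests of the form $\langle T|\Delta\Phi|T\rangle=\langle T|T\rangle$. By (F1), this takes polynomial time. All scalars lie in $\mathbb Q(i)$ and have polynomial length. Equality of two affine tensors is tested by computing $\|T-T'\|^2$ from their inner products.

*Part (a).* Reversing $B$ and inverting each statement gives a Clifford architecture $B^{-1}$. We have $A\equiv B$ exactly when $A$ followed by $B^{-1}$ is equivalent to the empty architecture. By Theorem 1, this holds exactly when its reduced tensor has no slots and equals the identity superoperator. No search for a matching is needed.

*Encoding the matching problem.* For (b) and (c), reject if the slot counts differ for some kind. Otherwise identify the slots. Also reject if the ratio of the scalars $\lambda,\lambda'$ is not a power of $i$. Otherwise absorb this ratio into $g'$, so that $\lambda=\lambda'$. Define the set of binary vectors
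$$\Gamma=\{(v,\alpha,\beta):T(v)=\lambda\,i^{\alpha+2\beta}\}.$$

Modulo 4, $g(v)$ is a sum of bits plus twice a quadratic polynomial. The two lowest binary digits of a sum of bits are its first and second elementary symmetric polynomials modulo 2. Hence $\Gamma$ is defined by equations of degree at most two over $\mathbb F_2$.

Let $\Omega$ be the set of multilinear monomials of degree at most two in $(v,\alpha,\beta)$. Let $L\subseteq\mathbb F_2^\Omega$ be the space of polynomials that vanish on $\Gamma$. Then $L$ determines $\Gamma$. To compute $L$, parametrize $K$ affinely and substitute for $v,\alpha,\beta$ in a general element of $\mathbb F_2^\Omega$. The multilinear form of the result has degree at most four. Setting its coefficients to zero gives a linear system of polynomial size.

Define $L'$ from $T'$ in the same way. The group $G$ permutes $\Omega$, and
$$\pi T=T'\iff\pi L=L'.\tag{4}$$

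*Part (b).* We use the following theorem of Luks and Miyazaki [11]. Fix $d$, and let $G_1,G_2$ be permutation groups on a common set, given by generators. If every nonabelian composition factor of $G_1$ embeds in $S_d$, then generators for the normalizer of $G_2$ in $G_1$ can be found in polynomial time.

Our $G$ is a product of symmetric groups of degree at most $b$, so $G_1=G\wr S_2$ qualifies. Let it act on $(\Omega\sqcup\Omega)\times\mathbb F_2$ through the first coordinate. Let $G_2=L\oplus L'$ act on the same set, with $\ell$ sending $(\omega,a)$ to $(\omega,a+\ell_\omega)$.

The normalizer is then the stabilizer of the subspace $L\oplus L'$ in $G_1$. It contains an element exchanging the two copies of $\Omega$ exactly when (4) has a solution. This can be read from its generators.

*Part (c), reduction to Code Equivalence.* Form a graph whose vertices are the slots and the monomials in $\Omega$. Join each slot to its variables, and each quadratic monomial to its two variables. Colour slots by kind and slot variables by their position in the slot. Give all quadratic monomials one further colour, and give each remaining vertex its own colour.

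If there are $\nu$ vertices, replace colour number $j\ge1$ by $j\nu$ pendant leaves. Degrees now determine the colours. So the automorphisms of the resulting graph $(V,E)$ induce exactly $G$ on $\Omega$.

Extend $L$ by zeros to a subspace of $\mathbb F_2^V$. Let $\mathcal C(L)$ be the code with words
$$\bigl(\ell,\ h,\ \ell+h,\ (h_u+h_v)_{uv\in E}\bigr),\qquad\ell\in L,\ h\in\mathbb F_2^V,$$
where the four blocks are repeated $1,\mu,\mu^2,\mu^3$ times and $\mu=|V|+|E|+1$. A solution of (4) extends to a graph automorphism, which gives an equivalence between $\mathcal C(L)$ and $\mathcal C(L')$.

Conversely, an equivalence induces a linear bijection $\varphi$ between the linear functionals on the two codes. It preserves the number of times each functional occurs as a coordinate. The base-$\mu$ digits of this number count the occurrences in each block, so $\varphi$ respects the blocks.

- The second block gives $\varphi(h_v)=h_{\pi v}$ for a permutation $\pi$ of $V$.
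- The fourth block shows that $\pi$ is a graph automorphism.
- The first block shows that $\varphi(\ell_v)$ lies in the span of the functionals $\ell'_u$.
- The third block gives $\varphi(\ell_v)+h_{\pi v}=\ell'_u+h_u$ for some $u$. The functionals $h_u$ are independent modulo that span, so $u=\pi v$ and $\varphi(\ell_v)=\ell'_{\pi v}$.

Thus $(\ell_v)$ and $(\ell'_{\pi v})$ satisfy the same linear relations, which means $\pi L=L'$.

*Part (c), reduction from Code Equivalence.* We may assume that the codes $C,C'$ have the same length $n$ and the same dimension $d\ge1$. The architecture $A_C$ has no input. Using Hadamard gates, measurements and CNOTs, it prepares $n$ registers that hold an independent uniform codeword of $C$ in each lane. It calls a single $(1,1)$ component $F$ on each of these registers with a fresh target. It then measures the targets, outputs their XOR, and drops everything else.

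Equivalent codes give equivalent architectures, since XOR is symmetric. For the converse, let $\theta(x)$ be the expectation of $(-1)^a$, where $a$ is the first bit measured from $F_x|0\rangle$. These numbers can be chosen independently in $[-1,1]$. The corresponding expectation for the first output bit is
$$|C|^{-w}\sum_X\prod_{j=1}^n\theta(X_j),$$
where $X$ ranges over the $w\times n$ matrices with rows in $C$, and $X_j$ is column $j$.

If $A_C\equiv A_{C'}$, the two polynomials in $\theta$ coincide. Take $w=d$ and let $X$ be a generator matrix of $C$. Its monomial must also occur for $C'$. So some column permutation of $X$ has all its rows in $C'$. As the dimensions agree, the codes are equivalent. ∎

**Proof of Theorem 3.** *Part (a).* Suppose that $A\equiv_1B$. Their width-one unitaries then satisfy $V_A(U)=\phi(U)V_B(U)$ for a continuous phase $\phi$. Each component contributes the same determinant to both sides. Hence $\phi^D$ is constant, where $D$ is the matrix size. The space of implementations is connected, so $\phi$ is constant.

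Both unitaries are multilinear in the components, and the implementations of a component span all its matrix families. Their coefficient tensors therefore differ by the factor $\phi$. At width $w$ the unitaries differ by $\phi^w$, so $A\equiv B$. The converse is immediate.

*Part (b).* Take a graph $(V,E)$ with at least one edge. Architecture $A$ measures an input register $s$. It then prepares one register $s_e$ per edge, uniformly at random subject to $\sum_es_e=s$. Architecture $B$ drops $s$ and prepares independent uniform registers $s_e$.

Both continue in the same way. Each edge has its own $(1,2)$ component, which is called on $s_e$ and two fresh targets. Measuring the targets gives $a_e\in\mathbb F_2^{2w}$. The outputs are the sums $\sum_{e\ni v}a_e$ for $v\in V$, and everything else is dropped. Both architectures are Clifford, with $b=1$ and $k=|E|$.

The two channels are determined by their output distributions on basis inputs. The Fourier coefficient of such a distribution at $\chi:V\to\mathbb F_2^{2w}$ is
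$$\mathbb E\prod_{e=uv}(-1)^{(\chi_u+\chi_v)\cdot a_e}.$$

If $\chi_u=\chi_v$ on some edge, that edge contributes the factor $1$. The remaining registers $s_e$ are independent and uniform in both architectures, so the coefficients agree.

Otherwise $\chi$ is a proper colouring. Implement each component so that $(\chi_u+\chi_v)\cdot a_e$ is the first bit of $s_e$. The coefficient is then $\pm1$ for $A$ and $0$ for $B$.

Hence $A\not\equiv_wB$ exactly when the graph is $4^w$-colourable. This is NP-complete for each fixed $w$: reduce from 3-colourability [12] by adding $4^w-3$ universal vertices.

Finally, take the complete graph on $4^r+1$ vertices. It gives $k\le16^r$, and the architectures agree exactly at the widths $w\le r$. ∎

## IV. Limitation and Future Work

The checker has not been implemented, and we report no measurements. Its completeness concerns all widths and all implementations. An accepted design is correct in every instance. A rejected design may still work at a small width, or for components with further properties, such as an oracle that squares to the identity. Contracts expressing such properties are a natural next step.

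Connectors must act lane by lane, so an operation across lanes has to be declared as a component. Loops must be written out. The polynomial-time bounds need Clifford connectors, and the exponent in Theorem 2(b) depends on $b$. We also leave open approximate conformance, the construction of small counterexample circuits, and the optimal cutoff for $b>1$.

## V. Related Work

QADL [1] supplies the notation that we extend. Later architectural work treats circuit patterns as components [13] and analyses hybrid configurations under structural constraints [14]. To our knowledge, none of it decides behavioural equivalence for unimplemented components.

Stabilizer circuits without unknowns can be compared in polynomial time [15]. The closest result with unknowns is [2]. Theorems 2(a) and 3(a) cover its problem, although its specialized algorithm has a better running time there. The checker of [3] works at a fixed size with a supplied correspondence of angles and outcomes, and we do not claim to subsume it. Chuklanov [16] checks circuit generators for all sizes. That work permits gates between neighbouring qubits, but all its gates are concrete.

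Several ideas used here come from elsewhere. Uninterpreted components go back to classical hardware verification [17]. Barthe, Jacomme and Kremer [18] study equivalence over all bit lengths for probabilistic programs. Selinger [19] and Kissinger [20] show that diagrams which agree in all dimensions are isomorphic. Their boxes range over arbitrary linear maps, whereas Theorem 1 must account for unitarity and for concrete gates. The limit in Lemma 2 is the standard passage from a group to its asymptotic cone [21]. Our encoding of a graph in a code follows Petrank and Roth [4]. The polynomial in the converse reduction is the higher-genus complete weight enumerator, which is known to determine a code up to equivalence (see [22]).

## VI. Conclusions

We extended QADL with opaque components and gave it a sound and complete semantic check. With Clifford connectors, any deployment can be verified against a reversible specification in polynomial time, for all implementations and widths at once. Bounded reuse of components is also tractable. The general case is exactly as hard as Code Equivalence, while the same question at a fixed width is coNP-hard.

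## References

[1] M. Waseem, T. Mikkonen, A. Ahmad, M. T. Khan, M. Haghparast, V. Stirbu, and P. Liang, "QADL: Prototype of quantum architecture description language," arXiv:2410.19770, 2024.

[2] D. Sakamoto, S. Naito, Y. Mori, and K. Mitarai, "Efficient equivalence checking of Clifford-U circuits with shared single-qubit unitaries," arXiv:2603.12697, 2026.

[3] V. Kliuchnikov, A. Paetznick, and M. P. da Silva, "Phased outcome-complete simulation," arXiv:2603.24717, 2026.

[4] E. Petrank and R. M. Roth, "Is code equivalence easy to decide?" *IEEE Trans. Inf. Theory*, vol. 43, 1997.

[5] G. Bowen and S. Bose, "Teleportation as a depolarizing quantum channel, relative entropy, and classical capacity," *Phys. Rev. Lett.*, vol. 87, 267901, 2001.

[6] J. Eisert, K. Jacobs, P. Papadopoulos, and M. B. Plenio, "Optimal local implementation of nonlocal quantum gates," *Phys. Rev. A*, vol. 62, 052317, 2000.

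[7] J.-Y. Cai, P. Lu, and M. Xia, "The complexity of complex weighted Boolean #CSP," *J. Comput. Syst. Sci.*, vol. 80, 2014.

[8] J.-Y. Cai, H. Guo, and T. Williams, "Clifford gates in the Holant framework," *Theor. Comput. Sci.*, vol. 745, 2018.

[9] J. Dehaene and B. De Moor, "Clifford group, stabilizer states, and linear and quadratic operations over GF(2)," *Phys. Rev. A*, vol. 68, 042318, 2003.

[10] S. Aaronson and D. Gottesman, "Improved simulation of stabilizer circuits," *Phys. Rev. A*, vol. 70, 052328, 2004.

[11] E. M. Luks and T. Miyazaki, "Polynomial-time normalizers," *Discrete Math. Theor. Comput. Sci.*, vol. 13, no. 4, pp. 61–96, 2011.

[12] M. R. Garey, D. S. Johnson, and L. Stockmeyer, "Some simplified NP-complete graph problems," *Theor. Comput. Sci.*, vol. 1, 1976.

[13] A. W. Kiwelekar et al., "Quantum Software Architecture Framework (QSAF): A component-based framework for designing hybrid quantum-classical systems," arXiv:2605.01800, 2026.

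[14] Á. M. Aparicio-Morales, J. Garcia-Alonso, J. Cámara, and J. M. Murillo, "Architecting hybrid quantum-classical software systems: Exploration of the design trade-off space with quantitative guarantees," arXiv:2606.24260, 2026.

[15] V. Kliuchnikov, M. Beverland, and A. Paetznick, "Stabilizer circuit verification," arXiv:2309.08676, 2023.

[16] P. Chuklanov, "Parameterized equivalence checking of quantum circuit generators via weighted automata," arXiv:2611.12049, 2026.

[17] J. R. Burch and D. L. Dill, "Automatic verification of pipelined microprocessor control," in *Proc. CAV*, 1994.

[18] G. Barthe, C. Jacomme, and S. Kremer, "Universal equivalence and majority of probabilistic programs over finite fields," *ACM Trans. Comput. Log.*, vol. 23, no. 1, 2022.

[19] P. Selinger, "Finite dimensional Hilbert spaces are complete for dagger compact closed categories," arXiv:1207.6972, 2012.

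[20] A. Kissinger, "Finite matrices are complete for (dagger-)hypergraph categories," arXiv:1406.5942, 2014.

[21] E. B. Vinberg, "The asymptotic semigroup of a semisimple Lie group," in *Semigroups in Algebra, Geometry and Analysis*, de Gruyter, 1995.

[22] G. Nebe, E. M. Rains, and N. J. A. Sloane, "The invariants of the Clifford groups," *Des. Codes Cryptogr.*, vol. 24, 2001.
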